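\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}
\newenvironment{proof}[1][Proof]{\par\noindent\textbf{#1.} }{\hfill$\Box$\par\medskip}
\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathbb K}
\newcommand{\PG}{\mathrm{PG}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PGaL}{\mathrm{P\Gamma L}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}
\title{The Classification of Niho-Type Power Functions with Four-Valued Walsh Spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract.}
Let $q=p^m\geq3$ and $s\not\equiv0,1\pmod{q+1}$. We determine when the power function $F_s(x)=x^{s(q-1)+1}$ over $\F_{q^2}$ has exactly four Walsh values, the least possible number. For $p=2$ this happens if and only if
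\[
s\equiv(2^k+1)^{-1}\pmod{q+1}
\]
for some $k\geq0$. This proves the 2006 conjecture of Dobbertin, Felke, Helleseth, and Rosendahl on four-valued cross-correlation of Niho type. The recent classification of locally-APN Niho-type power functions by Wang and Zhang is the case $\gcd(k,m)=1$. For odd $p$ the condition is $s\equiv2,-1$ or $3s\equiv1,2\pmod{q+1}$. The main step is geometric: if $q$ is even, $t=2^h\geq4$, and a permutation of $\PG(1,q)$ agrees with every projectivity in $0$, $1$, $2$ or $t+1$ points, then it is semilinear.

\section{Introduction}

The Walsh transform measures the resistance of a function to linear cryptanalysis. For power functions it also gives the cross-correlation of $m$-sequences and the weights of cyclic codes with two nonzeros. Finding all exponents for which it takes few values is an old problem; see the survey \cite{HL}.

Let $q=p^m\geq3$, and let $\chi$ be the canonical additive character of $\F_{q^2}$. The Niho-type power functions \cite{Niho} are the maps $F_s(x)=x^{s(q-1)+1}$ on $\F_{q^2}$, with $s$ read modulo $q+1$. We always exclude $s\equiv0,1$, which give the linear maps $x$ and $x^q$. Put
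\[
W_s(a,b)=\sum_{x\in\F_{q^2}}\chi\bigl(ax+bF_s(x)\bigr).
\]
The \emph{Walsh spectrum} of $F_s$ is the set $\{W_s(a,b):a\in\F_{q^2},\ b\in\F_{q^2}^*\}$. If $F_s$ is a permutation, the numbers $W_s(a,1)-1$ with $a\neq0$ are the cross-correlation values of an $m$-sequence of period $q^2-1$ and its decimation by $s(q-1)+1$.

Charpin \cite{Charpin} for $p=2$, and Helleseth, Lahtonen, and Rosendahl \cite{HLR} for odd $p$, showed that this cross-correlation has at least four values. Dobbertin, Felke, Helleseth, and Rosendahl \cite{DFHR} found a binary family with exactly four values, which contains all earlier binary Niho-type examples. They conjectured that there are no others. Here $v_2$ denotes the $2$-adic valuation.

\begin{conjecture}[\cite{DFHR}; see {\cite[Open Problem~3]{HL}}]\label{con}
Let $q=2^m$, and suppose that $s(q-1)+1$ is coprime to $q^2-1$ and has four-valued cross-correlation. Then
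$s\equiv2^r(2^r\pm1)^{-1}\pmod{q+1}$ for some $r\geq1$ with $v_2(r)<v_2(m)$.
\end{conjecture}

Ranto and Rosendahl \cite{RR} proved that the four Walsh values of such a decimation must be $-q,0,q,tq$, where $t=2^h$ and $2h\mid m$; in odd characteristic they must be $-q,0,q,2q$. The value $t=2$ has a differential meaning. A power function $F$ is \emph{locally-APN} \cite{BCC} if the largest number of solutions of $F(x+1)-F(x)=b$, over $b\notin\F_p$, is $2$. Cui, Luo, and Xiang \cite{CLX} showed that $F_s$ is locally-APN exactly when its spectrum is $\{-q,0,q,2q\}$. Wang and Zhang \cite{WZ} then proved that, for $p=2$, the family of Xie et al.\ \cite{Xie} contains all such functions. They attach a $(q+1)$-arc of $\PG(3,q)$ to $F_s$ and apply the classification of Casse and Glynn \cite{CG}. Arcs with a regular cyclic group had also been studied by Chen, Huang, and Wu \cite{CHW}. These results settle the case $t=2$ of Conjecture~\ref{con}. For $t\geq4$ the point set is not an arc, and to our knowledge the conjecture has remained open.

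This paper treats every $t$ and every characteristic. There are two main results. The first, Theorem~\ref{thm:geo}, replaces the theorem of Casse and Glynn when $t=2^h\geq4$. It says that a permutation of $\PG(1,2^m)$ which agrees with each projectivity in $0$, $1$, $2$ or $t+1$ points belongs to $\PGaL(2,2^m)$. No cyclic symmetry is assumed.

The second, Theorem~\ref{thm:n}, lists all $F_s$ with four Walsh values, whether or not $F_s$ is a permutation. For $p=2$ they are given by $s\equiv(2^k+1)^{-1}$, with no condition on $\gcd(k,m)$. This proves Conjecture~\ref{con}. It also contains the classification of \cite{WZ}, and our proof of that case does not use \cite{CG}. For odd $p$ at most four residues $s$ occur, and this classifies the locally-APN Niho-type power functions in odd characteristic.

The proof of Theorem~\ref{thm:geo} uses a vector of polynomials that satisfies a Frobenius-twisted condition on each line of an arrangement. A vector of this kind is central to Sziklai's work on the linearity conjecture for blocking sets \cite{Sziklai}, where it is also combined with B\'ezout's theorem and used to recognize sublines. There it comes from the blocking property. Our point sets do not block all lines, so we construct the vector differently, by interpolation and repeated extraction of square roots. No result of \cite{Sziklai} is used.

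Section~\ref{sec:geo} proves the geometric theorem. Section~\ref{sec:niho} derives the classification and its consequences, and Section~\ref{sec:end} states some remaining questions.

\section{A Geometric Characterization of Semilinear Permutations}\label{sec:geo}

In this section $q=2^m$ with $m\geq2$, and $\PG(1,q)=\F_q\cup\{\infty\}$.

\begin{definition}
Let $t\geq2$. A permutation $f$ of $\PG(1,q)$ has \emph{type $t$} if every element of $\PGL(2,q)$ that agrees with $f$ in at least three points agrees with it in exactly $t+1$ points. These sets of $t+1$ points are the \emph{blocks} of $f$.
\end{definition}

\begin{remark}\label{rem:type}
Three points lie in a unique block, so two points lie in $(q-1)/(t-1)$ blocks. Composing $f$ with projectivities on either side does not change its type. An element $f\in\PGaL(2,q)$ with field automorphism $z\mapsto z^{2^k}$ has type $2^{\gcd(k,m)}$. Indeed, if $\gamma\in\PGL(2,q)$ and $\gamma^{-1}f$ fixes three points, then $\gamma^{-1}f$ is conjugate to $z\mapsto z^{2^k}$.
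\end{remark}

\begin{theorem}\label{thm:geo}
Let $t=2^h\geq4$. Every permutation of $\PG(1,q)$ of type $t$ belongs to $\PGaL(2,q)$.
\end{theorem}

For the rest of the section, let $t=2^h\geq4$ with $t-1\mid q-1$, so that $\F_t\subseteq\F_q$. Put
\[
d=\frac{q-1}{t-1},\qquad Q=\frac qt=d-\frac{d-1}{t},\qquad\text{so that}\qquad \frac{3d}{4}<Q\leq d.
\]
A \emph{subline} is an image of $\PG(1,t)$ under a projectivity. Three collinear points lie in a unique subline. A larger collinear set lies in a subline exactly when its cross-ratios belong to $\F_t$. We deduce the theorem from the following planar statement.

\begin{proposition}\label{prop:plane}
Let $S$ be a set of $q$ points of $\PG(2,q)$ such that every line through two points of $S$ contains exactly $t$ points of $S$. Of the $d$ secants through any point of $S$, fewer than $d/10$ meet $S$ in a set that is not contained in a subline.
\end{proposition}

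We work in the dual plane over $\K=\overline{\F}_q$, with coordinates $X=(X_0,X_1,X_2)$. Represent each $P\in S$ by a vector in $\F_q^3$, and let $L_P$ be the line $\langle X,P\rangle=0$. The intersection points of these $q$ lines are called \emph{nodes}; they correspond to the secants of $S$. Each node lies on $t$ of the lines, each line contains $d$ nodes, and there are $Qd$ nodes in all.

For a vector or matrix $A$, let $A^{[e]}$ be its entrywise $e$-th power. For $\tau\in\{2,4,8,\ldots,t\}$, let $M_\tau(n)$ be the space of triples $A=(A_0,A_1,A_2)$ of forms of degree $n$ in $\K[X]$ such that
\begin{equation}\label{eq:cond}
\langle A,P^{[1/\tau]}\rangle\ \text{ vanishes identically on }L_P
\end{equation}
for every $P\in S$. A triple is \emph{primitive} if its entries have no common factor. For $T\in\mathrm{GL}(3,q)$, condition \eqref{eq:cond} is preserved by the change of coordinates $X\mapsto TX$, $P\mapsto T^{-\top}P$, $A\mapsto T^{[1/\tau]}A$. We may therefore move any node to $(0,0,1)$.

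\begin{lemma}\label{lem:local}
Let $\ell$ be a node, and let $A$ be a triple of forms of equal degree that satisfies \eqref{eq:cond} for at least $t'$ of the lines through $\ell$. Then, for every line $L_P$ through $\ell$, the form $\langle A,P^{[1/\tau]}\rangle$ has order at least $(t'-1)/\tau$ at $\ell$.
\end{lemma}

\begin{proof}
Take $\ell=(0,0,1)$, so that the points in question are $P=(P_0,P_1,0)$. If \eqref{eq:cond} holds for $P$, then on $L_P$ both $(X_0,X_1)$ and $(A_0^\tau,A_1^\tau)$ are orthogonal to $(P_0,P_1)$. Hence $X_0A_1^\tau+X_1A_0^\tau$ vanishes on $t'$ lines through $\ell$, and its order at $\ell$ is at least $t'$. The two summands share no monomial, since the exponent of $X_0$ is odd in one and even in the other. So $A_0$ and $A_1$ both have order at least $(t'-1)/\tau$ at $\ell$.
\end{proof}

\begin{lemma}\label{lem:C}
There is a primitive triple $C\in M_t(j)$ with $j<d/2$.
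\end{lemma}

\begin{proof}
\textbf{Step 1: $M_2(td/4-1)\neq0$.}
Put $\rho=t/4$, and consider triples $A$ of degree $\rho d-1$. At each node choose two lines $L_P$ through it, and require the two forms $\langle A,P^{[1/2]}\rangle$ to have order at least $\rho$ there. The same then holds for all $t$ lines through the node, because the corresponding vectors $P^{[1/2]}$ span a space of dimension two. Thus each $\langle A,P^{[1/2]}\rangle$ has at least $\rho d$ zeros on $L_P$, counted with multiplicity, and vanishes on $L_P$.

We have imposed $\rho(\rho+1)Qd$ linear conditions on $3\rho d(\rho d+1)/2$ coefficients. There is a nonzero solution provided that
\[
3(\rho d+1)>2(\rho+1)Q.
\]
For $\rho=1$ the right side is $3d+1$. For $\rho\geq2$ the inequality follows from $3\rho\geq2(\rho+1)$ and $Q\leq d$.

From now on, let $A\in M_2(a)$ be nonzero with $a$ minimal. Then $a<td/4$.

\textbf{Step 2: $A$ is primitive.}
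Suppose that $A=ZA^*$ with $Z$ irreducible. Then $A^*$ satisfies \eqref{eq:cond} with $\tau=2$ for all $P$, except possibly for one point $P$ with $L_P=\{Z=0\}$. For that point, Lemma~\ref{lem:local} with $t'=t-1$ shows that $\langle A^*,P^{[1/2]}\rangle$ has order at least $(t-2)/2\geq t/4$ at each of the $d$ nodes of $L_P$. Its degree is less than $td/4$, so it vanishes on $L_P$ as well. This contradicts the minimality of $a$.

\textbf{Step 3: a form $H$ of degree $2n\leq2a$ whose restriction to every $L_P$ is a square is itself a square.}
Sorting monomials by the parity of their exponents, write
\[
H=H_0^2+X_1X_2G_0^2+X_0X_2G_1^2+X_0X_1G_2^2 .
\]
The triple $G=(G_0,G_1,G_2)$ has degree $n-1$, and $\nabla H=X\times G^{[2]}$. Let $X,Y$ be independent vectors orthogonal to $P$. Since $H$ is a square on $L_P$,
\[
0=\langle\nabla H(X),Y\rangle=\langle G(X)^{[2]},X\times Y\rangle .
\]
As $X\times Y$ is a nonzero multiple of $P$, we get $G\in M_2(n-1)$. The minimality of $a$ gives $G=0$.

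\textbf{Step 4: extraction of square roots.}
Suppose that $A=B^{[\tau/2]}$ for some power of two $\tau$ with $2\leq\tau<t$; this is true for $\tau=2$. Then $B$ is a primitive element of $M_\tau(n)$, where $n=2a/\tau<td/(2\tau)$. We show that the entries of $B$ are squares.

Fix $P\in S$, and choose an affine parameter on $L_P$ with no node at infinity. On $L_P$ we can write $B=\alpha e_1+\beta e_2$, where $e_1,e_2$ is a basis of the orthogonal complement of $P^{[1/\tau]}$ and $\alpha,\beta$ are polynomials of degree at most $n$. Let $w=(\alpha\beta)'$. In characteristic two, for all constants $c_i$,
\begin{equation}\label{eq:wr}
\bigl((c_1\alpha+c_2\beta)(c_3\alpha+c_4\beta)\bigr)'=(c_1c_4+c_2c_3)\,w .
\end{equation}

Let $\ell$ be a node of $L_P$, and let $L_R$ be another line through $\ell$. On $L_P$, the form $\langle B,R^{[1/\tau]}\rangle$ equals $c_1\alpha+c_2\beta$ with $(c_1,c_2)\neq(0,0)$. By Lemma~\ref{lem:local}, its order at $\ell$ is at least $\lceil(t-1)/\tau\rceil=t/\tau$. Since $t/\tau$ is even, differentiation preserves this bound. By \eqref{eq:wr}, $w$ has order at least $t/\tau$ at $\ell$.

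Thus $w$ has at least $td/\tau>2n$ zeros, and $w=0$. By \eqref{eq:wr} again, each product $B_iB_l$ is a square on every $L_P$. By Step~3, each $B_iB_l$ is a square in $\K[X]$. Any irreducible form fails to divide some $B_i$, so it divides every nonzero $B_l$ to an even power. Hence the entries of $B$ are squares.

By induction, $A=C^{[t/2]}$ with $C\in M_t(j)$ primitive and $j=2a/t<d/2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:plane}]
Take $C$ as in Lemma~\ref{lem:C}, and put
\[
\xi=C\times X^{[Q]} .
\]
Since $P^{[Q]}=P^{[1/t]}$, both $C$ and $X^{[Q]}$ lie in $M_t$, and they transform in the same way under changes of coordinates. In particular,
\begin{equation}\label{eq:xi}
\xi=h_P\,P^{[1/t]}\quad\text{on }L_P,
\end{equation}
where $h_P$ is a binary form of degree $j+Q$.

\textbf{Step 1: the zeros of $\xi$.}
Suppose that $\xi$ vanishes on an irreducible curve $Z$. As $X^{[Q]}$ vanishes nowhere, on $Z$ we have $C=\phi X^{[Q]}$ for a section $\phi$ of $\mathcal O_Z(j-Q)$. Since $j<d/2<Q$, this forces $\phi=0$, contrary to the primitivity of $C$. So $\xi$ has finitely many zeros, and every $h_P$ is nonzero.

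For a point $\ell$ of the dual plane, let $\lambda(\ell)$ be the colength of the ideal generated by the entries of $\xi$ in the local ring at $\ell$. This ideal defines the zero scheme of $C$, viewed as a section of the rank-two bundle $\mathcal O(j)^3/\mathcal O(j-Q)X^{[Q]}$. Its total length is the second Chern class of that bundle:
\begin{equation}\label{eq:c2}
\sum_\ell\lambda(\ell)=3j^2-3j(j-Q)+(j-Q)^2=j^2+Q(j+Q).
\end{equation}
For $\ell\in L_P$, let $m_P(\ell)$ be the order of $h_P$ at $\ell$. Clearly $\lambda(\ell)\geq m_P(\ell)$. By \eqref{eq:xi}, $\xi$ vanishes at every node, because there it is a multiple of two independent vectors. Define $e\geq0$ by $j+Q=d+e$. Then, for each $P$,
\begin{equation}\label{eq:e}
e=\sum_{\ell\in L_P\text{ a node}}\bigl(m_P(\ell)-1\bigr)+\sum_{\ell\in L_P\text{ not a node}}m_P(\ell).
\end{equation}

\textbf{Step 2: the nodes.}
Move a node $\ell$ to $(0,0,1)$ and set $X_2=1$. Since $\xi_2=X_0^Q\xi_0+X_1^Q\xi_1$, the local ideal is $(\xi_0,\xi_1)$. Let $\nu\geq1$ be the smaller of the orders of $\xi_0$ and $\xi_1$ at $\ell$. Call $\ell$ \emph{regular} if $\nu=1$.

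Suppose that $\ell$ is regular, and let $\Lambda\neq0$ be the linear part of $(\xi_0,\xi_1)$. For each of the $t$ points $P=(P_0,P_1,0)$ on the secant, \eqref{eq:xi} shows that $\Lambda$ sends $(P_1,P_0)$ to a multiple of $(P_0^{1/t},P_1^{1/t})$. At most one of these images is zero, and the others are pairwise independent. So $\Lambda$ is invertible, and $\lambda(\ell)=m_P(\ell)=1$. Moreover, a single projectivity sends $(P_0:P_1)$ to $(P_0^{1/t}:P_1^{1/t})$ for all $t$ points. Each of their cross-ratios $c$ therefore satisfies $c=c^{1/t}$. Hence \emph{the points of $S$ on a secant that corresponds to a regular node lie in a subline.}

Suppose now that $\nu\geq2$. Replace $\xi_0,\xi_1$ by two independent linear combinations, both of order $\nu$, and blow up $\ell$. The strict transforms of the two curves each meet the strict transform of $L_P$ with multiplicity at least $m_P(\ell)-\nu$. So they meet each other at that point with at least this multiplicity. Noether's formula \cite[Exercise~V.3.2]{Hartshorne} gives
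\[
\lambda(\ell)\geq\nu^2+\sum_{L_P\ni\ell}\bigl(m_P(\ell)-\nu\bigr).
\]
Since $\nu^2\geq1+3(\nu-1)$ and $3/t<1$, it follows that
\begin{equation}\label{eq:node}
\lambda(\ell)\geq1+\frac3t\sum_{L_P\ni\ell}\bigl(m_P(\ell)-1\bigr).
\end{equation}
This inequality also holds at regular nodes.

\textbf{Step 3: the count.}
Add \eqref{eq:node} over the $Qd$ nodes, and add $\lambda(\ell)\geq\frac3tm_P(\ell)$ over the other points of the $q$ lines. By \eqref{eq:c2} and \eqref{eq:e},
\[
j^2+Q(d+e)\geq Qd+\frac3t\,qe=Qd+3Qe,
\qquad\text{that is,}\qquad j^2\geq2Qe .
\]
Put $\epsilon=e/d$. From $3d/4<Q\leq d$ we get $e\leq j<e+d/4$. Hence $\epsilon<1/2$ and $(\epsilon+1/4)^2>3\epsilon/2$, which means $\epsilon^2-\epsilon+1/16>0$. The last inequality fails on $[1/10,1/2]$, so $e<d/10$.

A node of $L_P$ that is not regular has $m_P(\ell)\geq2$. By \eqref{eq:e}, there are at most $e$ such nodes, and the proposition follows from Step~2.
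\end{proof}

It remains to pass from most secants to all of them. We use self-correction, in the manner of Blum, Luby, and Rubinfeld \cite{BLR}.

\begin{proof}[Proof of Theorem~\ref{thm:geo}]
Let $f$ have type $t$. By Remark~\ref{rem:type}, $t-1\mid q-1$.

\textbf{Step 1: fewer than $d/5$ of the blocks through two given points $x,y$ fail to be sublines.}
Normalize $f$ so that $x=f(x)=\infty$. The projectivities fixing $\infty$ are the nonconstant affine maps. So $S=\{(1,z,f(z)):z\in\F_q\}$ satisfies the hypothesis of Proposition~\ref{prop:plane}, and its secants correspond to the blocks through $x$. The coordinate $z$ is a projective coordinate on each secant. Hence, for all but fewer than $d/10$ of the blocks $\mathcal B$ through $x$ and $y$, the set $\mathcal B\setminus\{x\}$ lies in a subline. The same holds for $\mathcal B\setminus\{y\}$, by symmetry. If both sets lie in sublines, these share $t-1\geq3$ points and coincide, and then $\mathcal B$ is a subline.

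\textbf{Step 2: if $f$ fixes $0$ and $\infty$, then $f$ is additive on $\F_q$.}
Choose $c\in\F_t\setminus\F_2$, and put $y*z=cy+(1+c)z$. This operation satisfies
\begin{equation}\label{eq:medial}
(y*z)*(y'*z')=(y*y')*(z*z').
\end{equation}
Call $(y,z)\in\F_q^2$ \emph{good} if $f(y*z)=f(y)*f(z)$. Pairs with $y=z$ are good. If $y\neq z$ and the block through $\infty,y,z$ is a subline, then this block contains $y*z$ and $f$ is affine on it, so $(y,z)$ is good. By Step~1, for each $y$ fewer than $(t-1)d/5<q/5$ elements $z$ give a pair that is not good.

Now fix $y,z$, and choose $y',z'\in\F_q$ independently and uniformly. In each of the five pairs
\[
(y,y'),\quad(z,z'),\quad(y',z'),\quad(y*z,\,y'*z'),\quad(y*y',\,z*z'),
\]
the second entry is uniform and independent of the first. So each pair fails to be good with probability less than $1/5$, and for some $y',z'$ all five are good. Using \eqref{eq:medial} twice, we obtain
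\begin{align*}
f(y*z)*f(y'*z')&=f\bigl((y*y')*(z*z')\bigr)\\
&=\bigl(f(y)*f(y')\bigr)*\bigl(f(z)*f(z')\bigr)\\
&=\bigl(f(y)*f(z)\bigr)*f(y'*z').
\end{align*}
Hence every pair $(y,z)$ is good. Taking $z=0$ or $y=0$ gives $f(cy)=cf(y)$ and $f((1+c)z)=(1+c)f(z)$, and additivity follows.

\textbf{Step 3: multiplicativity.}
Normalize $f$ to fix $0,1,\infty$. Step~2 applies both to $f$ and to $z\mapsto1/f(1/z)$. So, as in Hua's classical argument,
\[
f\Bigl(\frac{xy}{x+y}\Bigr)=\frac{f(x)f(y)}{f(x)+f(y)}\qquad(x\neq y).
\]
Putting $y=x+z$ gives $f(x^2/z)=f(x)^2/f(z)$ for all $z\neq0$. The case $z=1$ gives $f(x^2)=f(x)^2$. Every element of $\F_q$ is a square, so $f(w/z)=f(w)/f(z)$ for all $w$ and all $z\neq0$. Thus $f$ is a field automorphism.
\end{proof}

\section{Complete Characterization of Four-Valued Niho-Type Power Functions}\label{sec:niho}

We return to an arbitrary prime power $q=p^m\geq3$. Write $\bar x=x^q$ and $U=\{u\in\F_{q^2}:u\bar u=1\}$. Congruences are taken modulo $q+1$.

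\begin{theorem}\label{thm:n}
Let $s\not\equiv0,1$. The Walsh spectrum of $F_s$ has exactly four elements if and only if one of the following holds.
\begin{enumerate}
\item[(i)] $p=2$ and $(2^k+1)s\equiv1$ for some $k$ with $0\leq k<2m$. The spectrum is then $\{-q,0,q,2^{\gcd(k,m)}q\}$.
\item[(ii)] $p$ is odd, and $s\equiv2$, $s\equiv-1$, $3s\equiv1$ or $3s\equiv2$. The spectrum is then $\{-q,0,q,2q\}$.
\end{enumerate}
\end{theorem}

The new part is necessity. For permutations, sufficiency goes back to \cite{DFHR} and \cite{Helleseth}; we include the short general argument.

We begin with Niho's reduction. For $(a,b)\neq(0,0)$, let $N(a,b)$ be the number of points of the projective graph
\[
\mathcal A_s=\{\F_q\cdot(x,F_s(x)):x\in\F_{q^2}^*\}\subset\PG(3,q)
\]
on the plane $\Tr_{\F_{q^2}/\F_q}(ax+by)=0$. Summing over the cosets of $\F_q^*$ gives
\[
W_s(a,b)=q\bigl(N(a,b)-1\bigr).
\]
The $q+1$ points of $\mathcal A_s$ are indexed by $u=x^{q-1}\in U$, and
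\begin{equation}\label{eq:segre}
\bigl(x,\ \bar x,\ F_s(x),\ \overline{F_s(x)}\bigr)=x\,(1,XY,X,Y),\qquad(X,Y)=(u^s,u^{1-s}).
\end{equation}
So $N(a,b)$ counts the points of $\Gamma_s=\{(u^s,u^{1-s}):u\in U\}$ on the curve
\begin{equation}\label{eq:curve}
\bar aXY+bX+\bar bY+a=0 .
\end{equation}
Note that $N(a,0)=1$ for $a\neq0$. Replacing $s$ by $1-s$ interchanges $X$ and $Y$ and preserves the spectrum. There are two kinds of curves \eqref{eq:curve}.
\begin{itemize}
\item If $a\bar a\neq b\bar b$, the curve is the graph of a M\"obius map that permutes $U$. The group of all such maps is conjugate to $\PGL(2,q)$. All its $q^3-q$ elements occur, since there are $q^3-q$ such pairs $(a,b)$ up to a factor in $\F_q^*$.
\item If $a\bar a=b\bar b$, the curve is the \emph{cross} $\{X=\alpha\}\cup\{Y=\beta\}$ with center $(\alpha,\beta)=(-\bar b/\bar a,-b/\bar a)$. Every point of $U\times U$ occurs as a center.
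\end{itemize}

For permutations, the next lemma is essentially contained in \cite{Charpin,HLR,RR}; the crosses are also used in \cite{CLX}. We give a proof because we do not assume that $F_s$ is a permutation.

\begin{lemma}\label{lem:values}
Let $s\not\equiv0,1$.
\begin{enumerate}
\item[(i)] The values of $N(a,b)$ with $b\neq0$ include $0$, $1$, $2$, and some integer at least $3$. The value $1$ is attained with $ab\neq0$.
\item[(ii)] Suppose that the values are exactly $0,1,2,t+1$. If $p=2$, then $s$ and $s-1$ are coprime to $q+1$, and $t$ is a power of $2$. If $p$ is odd, then $\{\gcd(s,q+1),\gcd(s-1,q+1)\}=\{1,2\}$ and $t=2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\zeta$ generate $U$. The points $(1,1)$ and $(\zeta^s,\zeta^{1-s})$ of $\Gamma_s$ differ in both coordinates.

(i) These two points lie on $q-1$ M\"obius graphs and two crosses, and no third point of $U\times U$ lies on two of these $q+1$ curves. Only $q-1$ points of $\Gamma_s$ remain, so the value $2$ occurs. Any three points of $\mathcal A_s$ are coplanar, so a value at least $3$ occurs. In both cases $b\neq0$.

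For fixed $b\neq0$, orthogonality of characters gives
\[
\sum_a\bigl(N(a,b)-1\bigr)=q,\qquad\sum_a\bigl(N(a,b)-1\bigr)^2=q^2 .
\]
Choose $b$ for which the value $2$ occurs. If the value $0$ did not occur, the second sum would be at most $1+(q-1)^2<q^2$. The second identity also says that $\sum_aN(a,b)(N(a,b)-2)=0$. Choosing $b$ for which a value at least $3$ occurs, we find at least three elements $a$ with $N(a,b)=1$.

(ii) Put $g_1=\gcd(s,q+1)$ and $g_2=\gcd(s-1,q+1)$. A line $X=\alpha$ contains $0$ or $g_1$ points of $\Gamma_s$, and a line $Y=\beta$ contains $0$ or $g_2$. The cross with center $(1,1)$ contains $g_1+g_2-1$ points. If $g_2>1$, a suitable cross with center $(1,\beta)$ contains $g_1$ points. If $g_2=1$, the cross with center $(1,\zeta^{1-s})$ contains $g_1+1$ points. So $g_1\geq3$ would give two different values at least $3$. Hence $g_1\leq2$, and likewise $g_2\leq2$.

If $p$ is odd, exactly one of $g_1,g_2$ is even. By symmetry we may take $g_1=2$ and $g_2=1$. The last cross above then contains three points, so $t=2$.

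If $p=2$, then $g_1=g_2=1$. For $a\in\F_q$ and $b=1$, equation \eqref{eq:curve} reads $a(1+u)=u^s+u^{1-s}$. It always has the solution $u=1$. Each $u\in U\setminus\{1\}$ solves it for exactly one $a\in\F_q$, and $u^{-1}\neq u$ solves it for the same $a$, so that $N(a,1)=t+1$. Thus $U\setminus\{1\}$ is partitioned into sets of size $t$, and $t\mid q$.
\end{proof}

For $p=2$, fix $\theta\in\F_{q^2}\setminus\F_q$. The map $\mu(z)=(z+\theta)/(z+\bar\theta)$ sends $\PG(1,q)$ onto $U$, with $\mu(\infty)=1$. For $l$ coprime to $q+1$, define a permutation of $\PG(1,q)$ by $f_l(z)=\mu^{-1}(\mu(z)^l)$. It fixes $\infty$, and for $z\in\F_q$,
\begin{equation}\label{eq:phi}
f_l(z)=\bar\theta+(\theta+\bar\theta)\varphi_l(z),\qquad\varphi_l(z)=\frac1{1+\mu(z)^l}.
\end{equation}
Note that $\varphi_{2l}=\varphi_l^2$ and $\varphi_{-l}=1+\varphi_l$.

\begin{lemma}\label{lem:poly}
Let $p=2$ and $\gcd(l,q+1)=1$. If $\varphi_l$ agrees on $\F_q$ with a polynomial $R\in\F_{q^2}[Z]$ of degree at most $q/2$, then $l$ is congruent to a power of $2$.
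\end{lemma}

\begin{proof}
Since $-1\equiv2^m$, we may replace $l$ by $-l$, and so assume that $1\leq l\leq q/2$. The polynomial $D=(Z+\theta)^l+(Z+\bar\theta)^l$ has degree less than $l$. The polynomials $RD$ and $(Z+\bar\theta)^l$ have degree less than $q$ and agree on $\F_q$, so they are equal. As $D(\bar\theta)\neq0$, it follows that $D$ is a nonzero constant. Any $l$-th root of unity $\omega\neq1$ in $\overline{\F}_q$ would give the root $\mu^{-1}(\omega)$ of $D$. So there is no such $\omega$, and $l$ is a power of $2$.
\end{proof}

In odd characteristic we need the following classical result. A $(q+1)$-arc of $\PG(3,q)$ is a set of $q+1$ points, no four of them coplanar.

\begin{proposition}[Segre \cite{Segre}]\label{prop:segre}
For odd $q>3$, every $(q+1)$-arc of $\PG(3,q)$ is the set of rational points of a twisted cubic.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:n}]
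The conditions in (ii) are permuted by $s\mapsto1-s$. After this substitution if necessary, $s$ is invertible modulo $q+1$ in both directions of the proof; for necessity this follows from Lemma~\ref{lem:values}. Put $\kappa=s^{-1}-1$, so that
\[
\Gamma_s=\{(X,X^\kappa):X\in U\}.
\]
Condition (i) becomes $\kappa\equiv2^k$, and condition (ii) becomes $\kappa\equiv\pm2$.

\textbf{Sufficiency.}
If $p=2$ and $\kappa\equiv2^k$, every cross contains at most two points of $\Gamma_s$. Also $f_\kappa\in\PGaL(2,q)$, with field automorphism $z\mapsto z^{2^k}$. By Remark~\ref{rem:type}, the only value of $N$ above $2$ is $2^{\gcd(k,m)}+1$. If $\kappa\equiv\pm2$, then \eqref{eq:curve} reduces to a nonzero polynomial of degree at most three in $X$, so $N\leq3$. In both cases Lemma~\ref{lem:values}(i) gives the stated spectrum.

\textbf{Necessity.}
By Lemma~\ref{lem:values}, the values of $N$ are $0,1,2,t+1$, where $t$ is a power of $2$. If $p=2$, then $\kappa$ is coprime to $q+1$ and $f_\kappa$ has type $t$.

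\textbf{Case 1: $p=2$ and $t\geq4$.}
By Theorem~\ref{thm:geo}, $f_\kappa$ is semilinear. It fixes $\infty$, so $f_\kappa(z)=c_0+c_1z^{2^i}$ with $0\leq i<m$. By \eqref{eq:phi} and Lemma~\ref{lem:poly}, $\kappa$ is congruent to a power of $2$.

\textbf{Case 2: $p=2$ and $t=2$.}
Let $G\in\F_q[Z]$, of degree less than $q$, represent $f_\kappa$ on $\F_q$. We first show that $G'=0$, as is well known for o-polynomials \cite{SB}. Fix $y\in\F_q$. Since $f_\kappa$ has type $2$, the slopes $(G(z)+G(y))/(z+y)$ with $z\neq y$ are distinct and nonzero. So their sum is $0$. The polynomial $(G(Z)+G(y))/(Z+y)$ has degree at most $q-2$, so its values on $\F_q$ also sum to $0$. Its value at $y$ is $G'(y)$, and hence $G'(y)=0$. This holds for all $y\in\F_q$, so $G'=0$.

By \eqref{eq:phi}, it follows that $\varphi_\kappa=R^2$ on $\F_q$ for a polynomial $R$ of degree less than $q/2$. Write $\kappa\equiv2l$. Then $\varphi_l=R$ on $\F_q$. By Lemma~\ref{lem:poly}, $l$ is congruent to a power of $2$, and so is $\kappa$.

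\textbf{Case 3: $p$ is odd.}
Here $t=2$, so $\mathcal A_s$ is a $(q+1)$-arc, and $\gcd(\kappa,q+1)=2$. Choose the representative with $0<|\kappa|\leq(q+1)/2$; it is even. If $q\leq5$, then $\kappa=\pm2$ already.

Let $q\geq7$. By Proposition~\ref{prop:segre}, $\mathcal A_s$ lies on a twisted cubic. By \eqref{eq:segre}, this cubic has at least eight points on the smooth quadric with coordinates $(X,Y)\in\mathbb P^1\times\mathbb P^1$. So it lies on the quadric, with bidegree $(1,2)$ or $(2,1)$. It meets the line $Y=1$ in two points, so it has an equation $B(X)Y=A(X)$, where $A$ and $B$ are nonzero polynomials of degree at most two. Thus $X^\kappa B(X)=A(X)$ on $U$. Since $|\kappa|+2<q+1$, this is an identity of Laurent polynomials. Hence $|\kappa|\leq2$, and $\kappa=\pm2$.
\end{proof}

\begin{corollary}\label{cor:dfhr}
Conjecture~\ref{con} is true.
\end{corollary}

\begin{proof}
We may assume that $q\geq4$: for $q=2$ there are only three shifts. Since $F_s$ is a permutation, each $W_s(a,b)$ with $ab\neq0$ equals some $W_s(a',1)$ with $a'\neq0$, and $W_s(0,b)=0$. By Lemma~\ref{lem:values}(i), the value $0$ is also attained with $ab\neq0$. So the Walsh spectrum has four elements, and Theorem~\ref{thm:n} gives $s\equiv(2^k+1)^{-1}$ with $0\leq k<2m$.

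The exponent of $F_s$ is congruent to $1-2s$ modulo $q+1$, and $(2^k+1)(1-2s)\equiv2^k-1$. Hence $\gcd(2^{2k}-1,2^m+1)=1$. This means that $k\neq0$ and $v_2(k)<v_2(m)$. If $k<m$, put $r=m-k$; then $s\equiv2^r(2^r-1)^{-1}$. If $k>m$, put $r=2m-k$; then $s\equiv2^r(2^r+1)^{-1}$. In both cases $v_2(r)=v_2(k)<v_2(m)$.
\end{proof}

By \cite[Theorem~2]{CLX}, in every characteristic $F_s$ is locally-APN if and only if its Walsh spectrum is $\{-q,0,q,2q\}$. Theorem~\ref{thm:n} therefore gives the following statement, whose first half is the theorem of Wang and Zhang \cite{WZ}.

\begin{corollary}\label{cor:apn}
Let $s\not\equiv0,1$. For $p=2$, the function $F_s$ is locally-APN if and only if $(2^k+1)s\equiv1$ for some $k$ with $\gcd(k,m)=1$. For odd $p$, it is locally-APN if and only if $s\equiv2$, $s\equiv-1$, $3s\equiv1$ or $3s\equiv2$.
\end{corollary}

\section{Conclusion}\label{sec:end}

We have determined all Niho-type power functions with four Walsh values, in every characteristic. In characteristic two they correspond exactly to the semilinear power maps of the unit circle, which confirms Conjecture~\ref{con}. In odd characteristic they come from twisted cubics. The essential case is that of a largest Walsh value $tq$ with $t\geq4$. There Proposition~\ref{prop:plane} shows that most blocks are sublines, and self-correction turns this into semilinearity.

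Two questions remain. Is every set $S$ as in Proposition~\ref{prop:plane} projectively equivalent to an $\F_t$-subspace of the affine plane $\F_q^2$? And can Theorem~\ref{thm:geo}, which concerns point sets on a hyperbolic quadric, be extended to all sets of $q+1$ points of $\PG(3,q)$, no three collinear, that meet every plane in $0$, $1$, $2$ or $t+1$ points? Such an extension would apply to Niho-type polynomials with any number of terms.

\end{document}
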